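\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{madef}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\rOS}{\overline{\mathrm{OS}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}

\title{Random matroids and Koszul Orlik--Solomon algebras}
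\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we show that Koszulness of Orlik--Solomon algebras, long conjectured to characterize supersolvable matroids, is the typical behaviour in large finite projective planes. For a fixed prime $p$ and $h\to\infty$, almost every subset of the plane over $\F_{p^h}$ has a Koszul Orlik--Solomon algebra over $\Q$, and almost none is supersolvable. Over arbitrary large finite fields, almost every subset of a given density between $1-1/e$ and $1$ is Koszul and not supersolvable. The proof reduces the coefficients modulo $p$, where the dual code of the plane can take the place of a modular line. It relies on the irreducibility of the Steinberg module and on an erasure decoding argument. We also show that these rational algebras are not isomorphic to the Orlik--Solomon algebra of any supersolvable matroid.
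\end{abstract}

\section{Introduction}

The Orlik--Solomon algebra $\OS(M)$ of a matroid $M$ is the quotient of an exterior algebra, with one generator for each point of $M$, by one relation for each circuit. It was introduced by Orlik and Solomon \cite{OS80}, who identified it with the cohomology of the complement when $M$ comes from a complex hyperplane arrangement. Its rational homotopy theory is simplest when it is Koszul. In that case the Chevalley--Eilenberg complex of the holonomy Lie algebra is a quasi-free model of $\OS(M)$, and the graded dimensions of that Lie algebra can be read off the characteristic polynomial. For complex arrangements, Papadima and Yuzvinsky \cite{PY99} proved that Koszulness is equivalent to the complement being a rational $K(\pi,1)$.

The classical source of examples is Stanley's class of supersolvable matroids \cite{Sta72}, those having a maximal chain of modular flats. These are exactly the matroids whose Orlik--Solomon ideal has a quadratic Gr\"obner basis in the standard generators \cite{BZ91,Pee03}. Coron \cite{Cor25} recently gave another proof of their Koszulness, through a model built from modular extensions. Shelton and Yuzvinsky \cite{SY97} asked whether there are any other Koszul examples. The question reappears in \cite[Problem 2.2]{FR00} and \cite[Problem 6.7]{Yuz01}, and it is stated as a conjecture in \cite[Section 6]{Cor25}. There are no others among hypersolvable, graphic or root ideal arrangements \cite{JP02,SS02,Hul16}. However, Le, Lowen and McCullough \cite{LLM26} have now found other examples, defined over $\Q$, in every rank $r\geq3$. They start from supersolvable matroids and apply complete principal truncations along modular flats and generalized parallel connections. Their work leaves room for the idea that Koszulness is a rare property, which always goes back to modularity. Our goal is to show that in finite projective planes the opposite is true.

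Let $q=p^h$ be a prime power and let $\Pi$ be the projective plane over $\F_q$, which has $N=q^2+q+1$ points. The spanning subsets of $\Pi$ give all the simple rank $3$ matroids representable over $\F_q$. Our main result is that for fixed $p$ we have
\[
\lim_{h\to\infty}\ \frac{\#\{S\subset\Pi \mid \OS(S)\textrm{ is Koszul over }\Q\textrm{ and }S\textrm{ is not supersolvable}\}}{2^{N}}=1 .
\]

In Section \ref{secOS} we describe Orlik--Solomon algebras in rank $3$ and recall a sufficient condition for Koszulness. It asks for a subspace $V$ of linear forms which has square zero and whose products with linear forms span the degree $2$ part of the reduced algebra. A modular line gives such a subspace.

In Section \ref{secgeo} we find another one. We take coefficients in $\F_q$ and let $V$ be the space of functions on $S$ whose sum along every line is zero. Theorem \ref{theocrit} shows that this works whenever $S$ is \emph{determining}, which means that the words of an explicit linear code $\Chat$ on $\Pi$ are determined by their values on $S$. Koszulness then lifts from characteristic $p$ to characteristic $0$. This gives explicit non-supersolvable examples for all odd $q\geq5$, starting with a matroid on $22$ points.

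In Section \ref{seccomb} we show that most subsets are determining. For fixed $p$ the code $\Chat$ has dimension $O(q^{\gamma})$ with $\gamma=\log_p\binom{p+1}{2}<2$. Theorem \ref{theomain} deduces the limit above, and shows that $O(q^\gamma\log q)$ random points already suffice. For $p=2$ we have $\gamma=\log_23<1.59$. Theorem \ref{theodense} treats all finite fields, prime fields included, at densities greater than $1-1/e$.

Finally, in Section \ref{secrat} we prove that the rational Orlik--Solomon algebra of a non-supersolvable determining set has no large subspace of square zero. In particular it is not the algebra of a supersolvable matroid in disguise.

Our results are confined to rank $3$ and to matroids over finite fields. We make no claim about complex arrangements, and we do not characterize Koszul Orlik--Solomon algebras.

\section{The Orlik--Solomon algebra in rank three}\label{secOS}

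In this section we collect standard material, referring to \cite[Chapter 3]{OT92} and \cite{Yuz01} for details. Let $M$ be a simple matroid of rank $3$ on a set $S$. Its flats of rank $2$ will be called \emph{lines}. A line is \emph{modular} if it meets every other line, and $M$ is \emph{supersolvable} if it has a modular line.

\begin{madef}[Orlik--Solomon algebra]
Let $\kk$ be a commutative ring, and let $\delta$ be the derivation of the exterior algebra $\bigwedge_\kk[e_x\mid x\in S]$ which sends each $e_x$ to $1$. The algebra $\OS_\kk(S)$ is the quotient of that exterior algebra by the elements $\delta(\prod_{x\in K}e_x)$, where $K$ runs over the circuits. The \emph{reduced} algebra $\rOS_\kk(S)$ is the kernel of the derivation induced by $\delta$ on $\OS_\kk(S)$.
\end{madef}

The ring $\OS_\Z(S)$ is a free abelian group and we have $\OS_\kk(S)=\OS_\Z(S)\otimes\kk$. From now on $\kk$ is a field. The algebra $\rOS_\kk(S)$ is generated in degree $1$ and vanishes in degrees $\geq 3$. For any $x\in S$ we have
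\begin{equation}\label{eqtensor}
\OS_\kk(S)\simeq\rOS_\kk(S)\otimes{\textstyle\bigwedge_\kk}[e_x].
\end{equation}

We will view elements of degree $1$ as functions $\eta:S\to\kk$, and write $\langle\eta,X\rangle=\sum_{x\in X}\eta(x)$ for a line $X$. The space $\OS^2_\kk(S)$ is a direct sum over the lines, and $\delta$ identifies the summand of $X$ with the space of functions on $X$ with sum zero. An element of degree $2$ is therefore a function $\varphi(x,X)$ on the \emph{flags} $x\in X$, whose sum along each line is zero. The Leibniz rule gives the product:
\begin{equation}\label{eqprod}
(\eta\eta')(x,X)=\langle\eta,X\rangle\,\eta'(x)-\langle\eta',X\rangle\,\eta(x).
\end{equation}
In these terms $\rOS^1_\kk(S)$ is the space of functions with sum zero, and we have
\begin{equation}\label{eqcycles}
\rOS^2_\kk(S)=\Bigl\{\varphi\ \Big|\ \sum_{x\in X}\varphi(x,X)=0\textrm{ for all }X,\ \ \sum_{X\ni x}\varphi(x,X)=0\textrm{ for all }x\Bigr\}.
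\end{equation}
This is the first homology of the point-line incidence graph.

\begin{madef}[Koszulness]
A connected graded $\kk$-algebra $A$ is \emph{Koszul} if $\Tor^A_i(\kk,\kk)$ is concentrated in internal degree $i$ for all $i$.
\end{madef}

\begin{lemma}\label{lemmalift}
If $\rOS_\kk(S)$ is Koszul for one field $\kk$ of characteristic $p$, then $\OS(S)$ is Koszul over every field of characteristic $p$ or $0$.
\end{lemma}
\begin{proof}
By \eqref{eqtensor} and the K\"unneth formula, $\OS_\kk(S)$ is Koszul. In each internal degree, the reduced bar complex of $\OS_\Z(S)$ is a finite complex of finitely generated free abelian groups. Its Betti numbers over a field depend only on the characteristic, and those over $\Q$ are at most those over $\F_p$.
\end{proof}

The next criterion is not new. It is an instance of the Koszul filtrations of Conca, Trung and Valla \cite{CTV01}, and it parallels the cup product criterion of Labute and Schmidt for mild pro-$p$ groups \cite{Lab06,Sch07}. We include the short proof.

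\begin{lemma}\label{lemmacover}
Let $A=\kk\oplus A^1\oplus A^2$ be a finite dimensional graded commutative algebra. If there is a subspace $V\subset A^1$ such that $V\cdot V=0$ and $V\cdot A^1=A^2$, then $A$ is Koszul.
\end{lemma}
\begin{proof}
Consider the subspaces $W\subset A^1$ which either contain $V$ or are contained in $V$. We prove that $\Tor^A_i(A/WA,\kk)$ vanishes in internal degrees $>i$, by induction on $i$ and then on $\dim W$. The case $W=A^1$ is the lemma.

The claim is clear if $i=0$ or $W=0$. Otherwise write $W=W'\oplus\kk w$, with $W'$ again comparable to $V$, and set $J=\{a\in A\mid wa\in W'A\}$. This is a proper homogeneous ideal containing $A^2$. It also contains $V$. Indeed, if $W\subset V$ we have $wV=0$, and if $V\subset W'$ we have $wV\subset A^2\subset W'A$. Since $A^2=VA^1$, we get $J=W''A$ for some subspace $W''\supset V$. We conclude with the long exact sequence associated to
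\[
0\longrightarrow (A/W''A)(-1)\xrightarrow{\ w\ }A/W'A\longrightarrow A/WA\longrightarrow0.\qedhere
\]
\end{proof}

\begin{ex}\label{exline}
By \eqref{eqprod}, the functions with sum zero supported on a given line $Y$ form a subspace of square zero, of dimension $|Y|-1$. Its products with linear forms vanish on the flags of any line disjoint from $Y$. It can therefore serve in Lemma \ref{lemmacover} only when $Y$ is modular.
\end{ex}

\section{The geometry}\label{secgeo}

In this section we take $\kk=\F_q$ with $q=p^h$, and we drop the coefficients from the notation. The points of $\Pi$ are the classes $[w]$ of the nonzero vectors $w=(w_1,w_2,w_3)\in\kk^3$. From now on the word \emph{line} means a line of $\Pi$.

Let $S\subset\Pi$ be a spanning subset. Formulas \eqref{eqprod} and \eqref{eqcycles} remain valid if $X$ runs over all the lines of $\Pi$, because a line with at most one point in $S$ contributes nothing. Extension by zero thus makes $\rOS(S)$ a subalgebra of $\rOS(\Pi)$.

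For a line $X$, let $\ell_X$ be a linear form defining it, and let $\un_X=1-\ell_X^{q-1}$ be its indicator function. The \emph{code of the plane} is the span $C\subset\kk^\Pi$ of the functions $\un_X$ (see \cite{AK92}). The indicators of the lines through a given point add up to $1$, so $C$ contains the constants. We set
\[
V_S\coloneqq\{\eta\in\kk^S\mid\langle\eta,X\rangle=0\textrm{ for every line }X\}.
\]
This is the orthogonal of $C_{|S}$ for the standard pairing. It is contained in $\rOS^1(S)$, and \eqref{eqprod} gives $V_S\cdot V_S=0$. Kernels of incidence matrices were already used by Falk \cite{Fal07} to produce resonance in positive characteristic. Our task is to prove that $V_S\cdot\rOS^1(S)$ is all of $\rOS^2(S)$. We start with the full plane.

\begin{prop}\label{propfull}
We have $V_\Pi\cdot\rOS^1(\Pi)=\rOS^2(\Pi)$.
\end{prop}
\begin{proof}
By \eqref{eqcycles}, the space $\rOS^2(\Pi)$ is the top homology of the Tits building of $\GL_3(\F_q)$, that is, the Steinberg module. This module is irreducible in characteristic $p$ (see \cite{Ste57,Hum87}). The left hand side is a submodule, so it suffices to check that it is not zero.

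Two lines meet in $1$ or $q+1$ points, so $\eta=\un_Y-\un_{Y'}$ belongs to $V_\Pi$ for all lines $Y\neq Y'$. Take $x\in Y\setminus Y'$ and $y\notin Y$. By \eqref{eqprod}, the product $(e_x-e_y)\eta$ takes the value $1$ on the flag $(x,Y)$.
\end{proof}

To pass from $\Pi$ to $S$ we need a slightly larger code.

\begin{madef}[Determining set]
Let $\Chat$ be the span of the functions $w\mapsto\lambda(w)\,c([w])$ on $\kk^3\setminus\{0\}$, with $\lambda$ a linear form and $c\in C$. These functions are homogeneous of degree $1$, so it makes sense to say that they vanish at a point of $\Pi$. A subset $S\subset\Pi$ is \emph{determining} if no nonzero element of $\Chat$ vanishes at every point of $S$.
\end{madef}

Any set containing a determining set is determining. We also have the following properties.

\begin{lemma}\label{lemmadet}
Let $S$ be a determining set.
\begin{enumerate}[label={\arabic*)}]
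\item An element of $C$ which vanishes on $S$ is zero.
\item Every line contains at least two points of $S$. In particular $S$ spans $\Pi$.
\item The matroid $S$ is supersolvable if and only if $S$ contains all the points of some line.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c\in C$ vanishes on $S$, then $\lambda c=0$ for every linear form $\lambda$, which gives 1). If a line $X$ has at most one point in $S$, choose $\lambda$ vanishing on $X\cap S$ but not on $X$. Then $\lambda\un_X$ is nonzero and vanishes on $S$. This proves 2). By 2), the flats of rank $2$ of $S$ are the sets $X\cap S$, for all the lines $X$. Every point of a line $Y$ is its intersection with another line, so $Y\cap S$ is modular exactly when $Y\subset S$.
\end{proof}

We now describe $C$ by polynomials. A form of degree $q-1$ defines a function on $\Pi$.

\begin{lemma}\label{lemmasum}
The sum of a form of degree $q-1$ along a line is zero.
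\end{lemma}
\begin{proof}
It suffices to show that a monomial $s^at^b$ with $a+b=q-1$ has sum zero on $\kk^2$. The sum of $s^a$ over $\kk$ vanishes unless $a$ is a positive multiple of $q-1$, and this cannot hold for both $a$ and $b$.
\end{proof}

Introduce variables $u_{ij}$ for $0\leq i<h$ and $1\leq j\leq3$. Let $P$ be the space of polynomials which are homogeneous of degree $p-1$ in each triple $(u_{i1},u_{i2},u_{i3})$. The substitution $u_{ij}=x_j^{p^i}$ sends the monomials of $P$ to distinct monomials of degree $q-1$ in $x_1,x_2,x_3$. Their exponents are less than $q$, so they are linearly independent as functions. We can thus regard $P$ as a space of functions on $\Pi$. By Lemma \ref{lemmasum} it contains no nonzero constant. For a linear form $\ell$ we have $\ell^{q-1}=\prod_i(\ell^{p^i})^{p-1}\in P$, which gives
\begin{equation}\label{eqdim}
C\subset\kk\oplus P\qquad\textrm{and}\qquad\dim\Chat\leq\kappa\coloneqq3\left(\binom{p+1}{2}^{h}+1\right).
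\end{equation}

For a point $x\in\Pi$, let $P_x\subset P$ be the span of the functions $\un_X-1$ for $X\ni x$. The key fact is that $P_{[w]}$ is cut out by equations which are linear in $w$, up to Frobenius. Set
\[
\partial_{w,i}\coloneqq\sum_{j=1}^3w_j^{p^i}\frac{\partial}{\partial u_{ij}}.
\]

\begin{lemma}\label{lemmapencil}
An element $c\in P$ belongs to $P_{[w]}$ if and only if $\partial_{w,i}\,c=0$ for all $0\leq i<h$.
\end{lemma}
\begin{proof}
The polynomial $\partial_{w,i}(\ell^{q-1})$ is a multiple of $\ell(w)^{p^i}$, which gives the direct implication.

Conversely, suppose that all the $\partial_{w,i}\,c$ vanish. Since $c$ has degree less than $p$ in each triple, Taylor's formula applies. It shows that $c$ is unchanged when the $i$-th triple is translated by a multiple of $(w_1^{p^i},w_2^{p^i},w_3^{p^i})$. As a function on $\kk^3$, it therefore satisfies $c(x+tw)=c(x)$ for all $x\in\kk^3$ and $t\in\kk$. Hence we have $c(w)=0$, and on each line $X$ through $[w]$ the function $c$ takes a constant value $c_X$ away from $[w]$. Lemma \ref{lemmasum}, applied to a line missing $[w]$, gives $\sum_Xc_X=0$. It follows that $c=\sum_Xc_X\un_X=\sum_Xc_X(\un_X-1)$.
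\end{proof}

\begin{lemma}\label{lemmaextend}
Let $S$ be a determining set, and let $\Theta:\Pi\to P$ be a map whose coordinates belong to $C$. If we have $\Theta(x)\in P_x$ for all $x\in S$, then we have $\Theta(x)\in P_x$ for all $x\in\Pi$.
\end{lemma}
\begin{proof}
Fix $i$, and fix a monomial in the variables $u$. Let $G(w)$ be the coefficient of that monomial in $\partial_{w,i}\,\Theta([w])$. We have
\[
G(w)=\sum_{j=1}^3w_j^{p^i}c_j([w])
\]
for some $c_1,c_2,c_3\in C$. Since $C$ is spanned by functions with values in $\{0,1\}$, it is stable under taking the $p^i$-th root of every value. The function $G^{1/p^i}$ therefore belongs to $\Chat$. It vanishes on $S$ by Lemma \ref{lemmapencil}, so it is zero. Applying Lemma \ref{lemmapencil} again gives the result.
\end{proof}

We can now prove our criterion.

\begin{theo}\label{theocrit}
If $S\subset\Pi$ is determining, then $\OS(S)$ is Koszul over every field of characteristic $0$ or $p$.
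\end{theo}
\begin{proof}
By Lemmas \ref{lemmalift} and \ref{lemmacover}, it suffices to prove the equality $V_S\cdot\rOS^1(S)=\rOS^2(S)$ over $\kk=\F_q$. Let $f$ be a linear form on $\rOS^2(S)$ which vanishes on the left hand side. We have to show that $f$ is zero. Choose scalars $f(x,X)$, indexed by the flags with $x\in S$, such that $f(\varphi)=\sum f(x,X)\varphi(x,X)$. For $x\in S$ we set
\begin{equation}\label{eqtheta}
\Theta(x)\coloneqq\sum_{X\ni x}f(x,X)\,(\un_X-1)\ \in P_x\subset C\cap P.
\end{equation}

Let $\eta\in V_S$ and $\xi\in\rOS^1(S)$. By \eqref{eqprod} we have $(\xi\eta)(x,X)=\langle\xi,X\rangle\eta(x)$. Since $\xi$ has sum zero, $\langle\xi,X\rangle$ is also the standard pairing of $\xi$ with $\un_X-1$. This gives
\begin{equation}\label{eqpair}
f(\xi\eta)=\Bigl\langle\xi,\ \sum_x\eta(x)\Theta(x)\Bigr\rangle.
\end{equation}
The left hand side is zero for every $\xi$, so the function $\sum_x\eta(x)\Theta(x)\in C\cap P$ is constant on $S$. By Lemma \ref{lemmadet} it is constant on $\Pi$, and since it lies in $P$ it is zero. This holds for every $\eta\in V_S=(C_{|S})^\perp$. Each coordinate of the map $\Theta:S\to P$ is therefore the restriction of an element of $C$. In other words, $\Theta$ extends to a map $\Pi\to P$ with coordinates in $C$.

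By Lemma \ref{lemmaextend} we have $\Theta(x)\in P_x$ for all $x\in\Pi$. We can thus choose scalars $f(x,X)$ for $x\notin S$ in such a way that \eqref{eqtheta} holds at every point. They define an extension $\tilde f$ of $f$ to $\rOS^2(\Pi)$, and $\tilde f$ satisfies \eqref{eqpair} for all $\eta\in V_\Pi$ and $\xi\in\rOS^1(\Pi)$. The coordinates of $\Theta$ lie in $C=V_\Pi^\perp$, so the right hand side of \eqref{eqpair} is zero. By Proposition \ref{propfull} we get $\tilde f=0$, and so $f=0$.
\end{proof}

The following observation gives a practical way of checking the hypothesis.

\begin{lemma}\label{lemmacurves}
Suppose that a subset $T\subset\Pi$ imposes $\rho$ independent conditions on the forms of degree $q-2$. Then the elements of $\Chat$ which vanish outside $T$ form a space of dimension at most $|T|-\rho$. In particular, if $\rho=|T|$ then $\Pi\setminus T$ is determining.
\end{lemma}
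\begin{proof}
For $g\in\Chat$ and a form $G$ of degree $q-2$, the product $gG$ is a function on $\Pi$. Its sum is zero: by linearity we can assume $g=\lambda\un_X$, and then Lemma \ref{lemmasum} applies to $\lambda G$. If $g$ vanishes outside $T$, its values on $T$ thus satisfy $\rho$ independent linear equations.
\end{proof}

\begin{ex}\label{extriangle}
Let $q\geq5$ be odd. The \emph{projective triangle} $T$ consists of the $3(q+1)/2$ points
\[
[0:1:-s],\qquad[-s:0:1],\qquad[1:-s:0],\qquad s\textrm{ a square, possibly }0.
\]
It is classical that $T$ meets every line. Indeed, a line $ax_1+bx_2+cx_3=0$ with $abc=0$ contains a vertex of the coordinate triangle. Otherwise it meets the three sides at the parameters $b/c$, $c/a$ and $a/b$, whose product is $1$, so one of them is a square.

For each $x\in T$ we can cover $T\setminus\{x\}$ by $(q+1)/2\leq q-2$ lines missing $x$. If $x$ is not a vertex, take the two sides missing $x$, and one line for each of the $(q-3)/2$ remaining points. If $x$ is a vertex, take the opposite side, and join in pairs the remaining points of the two other sides. By Lemma \ref{lemmacurves} the set $\Pi\setminus T$ is determining. It is thus Koszul and not supersolvable. For $q=5$ it has $22$ points.
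\end{ex}

\section{The combinatorics}\label{seccomb}

In this section we show that random subsets are determining. We draw points $x_1,x_2,\dots$ of $\Pi$ independently and uniformly, and we let $\Chat_m\subset\Chat$ be the subspace of elements vanishing at $x_1,\dots,x_m$. The first $n$ distinct points of this sequence form a uniformly random subset of size $n$. The \emph{support} of a subspace of $\Chat$ is the set of points at which one of its elements does not vanish. The dimension drops from $\Chat_m$ to $\Chat_{m+1}$ exactly when $x_{m+1}$ lies in the support of $\Chat_m$, so we need lower bounds on supports.

\begin{lemma}\label{lemmasupp}
The support of a subspace of $\Chat$ of dimension $j$ has at least $jN/\kappa$ points.
\end{lemma}
\begin{proof}
Let $U$ be the subspace and let $T$ be its support. By \eqref{eqdim} there is a determining set $B$ with $|B|\leq\kappa$. The group $\GL_3(\F_q)$ preserves $\Chat$, so every translate $gB$ is determining. Restriction to $gB$ is then injective on $U$, which gives $|gB\cap T|\geq j$. The group acts transitively on $\Pi$, so averaging over $g$ gives $|B|\,|T|/N\geq j$.
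\end{proof}

\begin{theo}\label{theomain}
A uniformly random subset of $\Pi$ of size $n$ is determining with probability at least $1-\kappa e^{-n/\kappa}$.

Fix a prime $p$ and let $h\to\infty$. The proportion of subsets $S\subset\Pi$ which are not supersolvable, and such that $\OS(S)$ is Koszul over every field of characteristic $0$ or $p$, tends to $1$. The same is true among the subsets of size $n$, uniformly for
\[
2\kappa\log\kappa\ \leq\ n\ \leq\ N-3(q+1)\log q.
\]
\end{theo}
\begin{proof}
By Lemma \ref{lemmasupp} we have $\mathbb{E}(\dim\Chat_{m+1})\leq(1-1/\kappa)\,\mathbb{E}(\dim\Chat_m)$. The probability that $\Chat_n$ is nonzero is thus at most $\kappa e^{-n/\kappa}$. The first $n$ distinct points include $x_1,\dots,x_n$, which proves the first claim. For $n\geq2\kappa\log\kappa$ the bound is at most $1/\kappa$.

Since $N\leq(q+1)^2$, the probability that a random subset of size $n$ contains a whole line is at most
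\begin{equation}\label{eqline}
N\left(\frac nN\right)^{q+1}\leq N\exp\left(-\frac{N-n}{q+1}\right).
\end{equation}
For $n\leq N-3(q+1)\log q$ this is at most $N/q^3$. Theorem \ref{theocrit} and Lemma \ref{lemmadet} now give the last claim.

Finally, for fixed $p$ we have $\kappa=O(q^\gamma)$ with $\gamma=\log_p\binom{p+1}{2}<2$. For large $h$ the range above therefore contains $[N/3,2N/3]$, and all but a vanishing proportion of the subsets have their size in this interval.
\end{proof}

When $h$ is bounded, $\kappa$ is comparable to $N$ and Lemma \ref{lemmasupp} is too weak. We replace it by the following estimate, which is modelled on the generalized Hamming weights of Reed--Muller codes \cite{HP98}. As functions, linear forms are equal to their $q$-th powers. Every element of $\Chat$ is thus given by a form of degree $q$, and we have $\dim\Chat\leq\binom{q+2}{2}$.

\begin{lemma}\label{lemmayoung}
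The support of a subspace of $\Chat$ of dimension $j\geq1$ has at least $d_j\coloneqq q\max(1,\sqrt{2j}-2)$ points.
\end{lemma}
\begin{proof}
Let $T$ be the support. We have $d_j\leq q^2$, so we can assume that there is a point $o\notin T$. Let $X_1,\dots,X_{q+1}$ be the lines through $o$, ordered so that the numbers $t_i=|T\cap X_i|\leq q$ are non-increasing. For $i\leq q-1$, the multiples of $\ell_{X_1}\cdots\ell_{X_{i-1}}$ of degree $q-2$ vanish on the first $i-1$ lines. They take arbitrary values at any $\min(t_i,q-i)$ points of $T\cap X_i$. Hence $T$ imposes at least $\sum_{i<q}\min(t_i,q-i)$ conditions on the forms of degree $q-2$.

Consider the Young diagram $\{(i,t)\mid1\leq t\leq t_i\}$, which has $|T|$ boxes, and let $n_L$ be the number of boxes with $i+t=L$. Lemma \ref{lemmacurves} gives
\[
j\leq J\coloneqq\sum_{L\geq q+1}n_L.
\]
Set $a=n_{q+1}\leq q$. We compare the other levels with $a$.

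A box of level $L\geq q+2$ has $i\geq2$, so $(i,t)\mapsto(i-1,t)$ injects level $L$ into level $L-1$. For $L\geq q+3$ we also have $t\geq2$, and the box $(i,t)$ with the largest $i$ gives one more box $(i,t-1)$. We get $n_{q+2}\leq a$, and $n_L\leq\max(n_{L-1}-1,0)$ for $L\geq q+3$. This implies $J\leq a(a+3)/2$.

Next, suppose that a position $(i_0,t_0)$ of level $L$ is missing from the diagram. Every box of level $L+1$ then has either $i<i_0$ or $t<t_0$. Lowering $t$ in the first case and $i$ in the second injects level $L+1$ into level $L$. Level $L+1$ also has a missing position, so we can iterate. For $2\leq L\leq q$ this gives $n_L\geq\min(a,L-1)$. Summing over $L$ we obtain
\[
|T|\geq J+g(a),\qquad\textrm{where }g(a)=aq-\frac{a(a+1)}{2}.
\]

Let $b\geq1$ be the least positive integer with $J\leq b(b+3)/2$. We have $b\leq a$, and minimality gives $J\geq b(b+1)/2$. Since $g$ is non-decreasing on $\{0,\dots,q\}$, we get $|T|\geq J+g(b)\geq bq$. Finally, $2j\leq b(b+3)\leq(b+2)^2$ gives $b\geq\sqrt{2j}-2$.
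\end{proof}

\begin{theo}\label{theodense}
Fix $\alpha>1-1/e$ and let $q\to\infty$ through all prime powers. Uniformly for $\alpha N\leq n\leq N-3(q+1)\log q$, a uniformly random subset $S\subset\Pi$ of size $n$ has the following properties with probability tending to $1$: it is not supersolvable, and $\OS(S)$ is Koszul over every field of characteristic $0$ or $p$.
\end{theo}
\begin{proof}
Let $\tau$ be the least $m$ such that $\Chat_m=0$. By Lemma \ref{lemmayoung}, $\tau$ is stochastically dominated by a sum of independent geometric variables with means $N/d_j$, for $1\leq j\leq\binom{q+2}{2}$. The mean of this sum is
\[
\sum_j\frac{N}{d_j}=\frac Nq\bigl(q+O(\log q)\bigr),
\]
and its variance is at most $\sum_j(N/d_j)^2=O(q^2\log q)$.

Choose $\varepsilon>0$ with $1-e^{-1-\varepsilon}<\alpha$, and set $m=\lfloor(1+\varepsilon)N\rfloor$. By Chebyshev's inequality we have $\tau\leq m$ with probability tending to $1$. The number of distinct points among $x_1,\dots,x_m$ has mean $(1-e^{-1-\varepsilon}+o(1))N$ and variance at most $N$, so it is less than $\alpha N$ with probability tending to $1$. When both events occur, the first $n$ distinct points form a determining set. We conclude by Theorem \ref{theocrit}, Lemma \ref{lemmadet} and \eqref{eqline}.
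\end{proof}

\section{Rational coefficients}\label{secrat}

We now return to the field $\Q$. Let $S$ be a determining set with $n$ points. Each of the $N$ lines gives a flat, so we have
\[
\dim\OS^2_\Q(S)=\sum_X(|X\cap S|-1)=n(q+1)-N.
\]
By \eqref{eqtensor}, the Hilbert series of $\OS_\Q(S)$ is therefore
\begin{equation}\label{eqhilb}
(1+t)(1+qt)\bigl(1+(n-q-1)t\bigr).
\end{equation}
Recall that the holonomy Lie algebra $\h(S)$ is the graded Lie algebra whose enveloping algebra is the quadratic dual of $\OS_\Q(S)$. Standard Koszul duality (see \cite{SY97,PY99}) turns Theorem \ref{theocrit} into the following statement.

\begin{cor}
If $S$ is determining, then the Chevalley--Eilenberg complex of $\h(S)$ is a quasi-free model of $\OS_\Q(S)$, and we have
\[
\prod_{d\geq1}(1-t^d)^{\dim\h(S)_d}=(1-t)(1-qt)\bigl(1-(n-q-1)t\bigr).
\]
\end{cor}

The series \eqref{eqhilb} is also that of a supersolvable matroid, and different matroids can have isomorphic Orlik--Solomon algebras. One could therefore suspect that a modular line is hidden in $\OS_\Q(S)$ after a change of basis. The next proposition rules this out. Its proof adapts the Perron--Frobenius argument of Libgober and Yuzvinsky \cite{LY00} to a finite plane.

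\begin{prop}\label{propnew}
Let $S$ be a determining set which is not supersolvable. Every subspace $U\subset\OS^1_\Q(S)$ with $U\cdot U=0$ has dimension less than $q$. Moreover, $\OS_\Q(S)$ is not isomorphic, as a graded algebra, to the Orlik--Solomon algebra of any supersolvable matroid.
\end{prop}
\begin{proof}
We extend the scalars to $\R$, and we can assume $\dim U\geq2$. Applying $\delta$ to the product of two independent elements of $U$ shows that every element of $U$ has sum zero. For $x\in\Pi$ let $c(x)\in U^*$ be the evaluation at $x$, and for a line $X$ set $s_X=\sum_{x\in X}c(x)$. We have $\sum_xc(x)=0$, which gives
\begin{equation}\label{eqradon}
\sum_{X\ni x}s_X=q\,c(x).
\end{equation}
Call a line $X$ \emph{heavy} if $s_X\neq0$. By \eqref{eqprod}, the condition $U\cdot U=0$ implies that $c(x)$ is a multiple of $s_X$ whenever $x$ lies on a heavy line $X$.

Form a graph on the points with $c(x)\neq0$ by joining those which lie on a common heavy line, and let $S_1,\dots,S_m$ be its connected components. On $S_i$ we have $c(x)=\mu_i(x)v_i$ for some nonzero vector $v_i\in U^*$. The vectors $v_i$ span $U^*$, so $m\geq2$. Let $H_i$ be the symmetric matrix, indexed by $S_i$, whose entry $(x,y)$ counts the heavy lines containing $x$ and $y$. Equation \eqref{eqradon} reads $H_i\mu_i=q\mu_i$. By the Perron--Frobenius theorem, the largest eigenvalue $\lambda_i\geq q$ of $H_i$ is simple and has a positive eigenvector $\nu_i$. We normalize $\nu_i$ to have sum $1$, and we extend it by zero to $\Pi$.

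For any two real functions $\nu,\nu'$ on $\Pi$ we have
\[
\sum_X\langle\nu,X\rangle\langle\nu',X\rangle=q\sum_x\nu(x)\nu'(x)+\Bigl(\sum_x\nu(x)\Bigr)\Bigl(\sum_x\nu'(x)\Bigr).
\]
Let $r_i$ be the vector of the sums $\langle\nu_i,X\rangle$ over the lines $X$ which are not heavy. A heavy line meets only one component, so this identity gives
\[
\|r_i\|^2=1+(q-\lambda_i)\|\nu_i\|^2\leq1\qquad\textrm{and}\qquad r_i\cdot r_j=1\quad\textrm{for }i\neq j.
\]
By the Cauchy--Schwarz inequality, the $r_i$ are all equal to the same nonzero vector, and we have $\lambda_i=q$ for all $i$. Some line therefore meets every component. By Lemma \ref{lemmadet} it has at most $q$ points in $S$, so $m\leq q$. Furthermore each $\mu_i$ is a nonzero multiple of $\nu_i$, so $\sum_xc(x)=0$ is a nontrivial linear relation among the $v_i$. This gives $\dim U\leq m-1<q$.

For the last claim, counting along the lines through a point outside $S$ gives $n\geq2q+2$. Hence both $q$ and $n-q-1$ are at least $q$. Suppose that a supersolvable simple matroid has Hilbert series \eqref{eqhilb}. It has rank $3$, and if $Y$ is a modular line then its Hilbert series is $(1+t)(1+(|Y|-1)t)(1+(n-|Y|)t)$ by Stanley's factorization \cite{Sta72}. This forces $|Y|-1\geq q$. By Example \ref{exline}, its algebra has a subspace of square zero and of dimension at least $q$, so it is not isomorphic to $\OS_\Q(S)$.
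\end{proof}

In particular, the subspace that we used in characteristic $p$ has no rational counterpart. Indeed, a subspace $V$ as in Lemma \ref{lemmacover} would satisfy
\[
\dim V\,(n-1-\dim V)\geq\dim\rOS^2_\Q(S)=q(n-1-q),
\]
which is impossible for $\dim V<q\leq(n-1)/2$.

To finish, let us point out that we use rank $3$ in an essential way, since Lemma \ref{lemmacover} requires the reduced algebra to stop in degree $2$. We were not able to extend the argument to higher rank, but we expect the phenomenon to persist.

\begin{conj}
Fix a prime $p$ and an integer $r\geq4$. As $h\to\infty$, almost every subset of the projective space of dimension $r-1$ over $\F_{p^h}$ has a Koszul Orlik--Solomon algebra over $\Q$.
\end{conj}

\begin{thebibliography}{CTV01}
\small
\bibitem[AK92]{AK92} E.~F. Assmus and J.~D. Key, \emph{Designs and their codes}, Cambridge University Press, 1992.
\bibitem[BZ91]{BZ91} A.~Bj\"orner and G.~M. Ziegler, Broken circuit complexes: factorizations and generalizations, \emph{J. Combin. Theory Ser. B} 51 (1991).
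\bibitem[Cor25]{Cor25} B.~Coron, Matroid complexes and Orlik--Solomon algebras, arXiv preprint, 2025.
\bibitem[CTV01]{CTV01} A.~Conca, N.~V. Trung and G.~Valla, Koszul property for points in projective spaces, \emph{Math. Scand.} 89 (2001).
\bibitem[Fal07]{Fal07} M.~Falk, Resonance varieties over fields of positive characteristic, \emph{Int. Math. Res. Not.} (2007).
\bibitem[FR00]{FR00} M.~Falk and R.~Randell, On the homotopy theory of arrangements, II, \emph{Adv. Stud. Pure Math.} 27 (2000).
\bibitem[HP98]{HP98} P.~Heijnen and R.~Pellikaan, Generalized Hamming weights of $q$-ary Reed--Muller codes, \emph{IEEE Trans. Inform. Theory} 44 (1998).
\bibitem[Hul16]{Hul16} A.~Hultman, Supersolvability and the Koszul property of root ideal arrangements, \emph{Proc. Amer. Math. Soc.} 144 (2016).
\bibitem[Hum87]{Hum87} J.~E. Humphreys, The Steinberg representation, \emph{Bull. Amer. Math. Soc.} 16 (1987).
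\bibitem[JP02]{JP02} M.~Jambu and S.~Papadima, Deformations of hypersolvable arrangements, \emph{Topology Appl.} 118 (2002).
\bibitem[Lab06]{Lab06} J.~Labute, Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$, \emph{J. Reine Angew. Math.} 596 (2006).
\bibitem[LLM26]{LLM26} T.~Le, C.~Lowen and J.~McCullough, Koszul Orlik--Solomon algebras from non-supersolvable arrangements, arXiv:2609.03836, 2026.
\bibitem[LY00]{LY00} A.~Libgober and S.~Yuzvinsky, Cohomology of the Orlik--Solomon algebras and local systems, \emph{Compositio Math.} 121 (2000).
\bibitem[OS80]{OS80} P.~Orlik and L.~Solomon, Combinatorics and topology of complements of hyperplanes, \emph{Invent. Math.} 56 (1980).
\bibitem[OT92]{OT92} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.
\bibitem[Pee03]{Pee03} I.~Peeva, Hyperplane arrangements and linear strands in resolutions, \emph{Trans. Amer. Math. Soc.} 355 (2003).
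\bibitem[PY99]{PY99} S.~Papadima and S.~Yuzvinsky, On rational $K[\pi,1]$ spaces and Koszul algebras, \emph{J. Pure Appl. Algebra} 144 (1999).
\bibitem[Sch07]{Sch07} A.~Schmidt, Rings of integers of type $K(\pi,1)$, \emph{Doc. Math.} 12 (2007).
\bibitem[SS02]{SS02} H.~Schenck and A.~Suciu, Lower central series and free resolutions of hyperplane arrangements, \emph{Trans. Amer. Math. Soc.} 354 (2002).
\bibitem[Sta72]{Sta72} R.~P. Stanley, Supersolvable lattices, \emph{Algebra Universalis} 2 (1972).
\bibitem[Ste57]{Ste57} R.~Steinberg, Prime power representations of finite linear groups II, \emph{Canad. J. Math.} 9 (1957).
\bibitem[SY97]{SY97} B.~Shelton and S.~Yuzvinsky, Koszul algebras from graphs and hyperplane arrangements, \emph{J. London Math. Soc.} 56 (1997).
\bibitem[Yuz01]{Yuz01} S.~Yuzvinsky, Orlik--Solomon algebras in algebra and topology, \emph{Russian Math. Surveys} 56 (2001).
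\end{thebibliography}

\end{document}
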